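\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{\bf Superspecial trigonal curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a superspecial trigonal curve of genus $g\ge5$ in characteristic $p\ge7$ satisfies $g\le(p-1)/2$ unless it is the curve $y^3=x^p-x$, with the possible exceptions $(p,g)=(11,6)$, $(13,7)$, $(17,9)$. The bound is attained for every $p\ge11$. The case $(p,g)=(7,5)$ is a theorem that Kudo and Harashita obtained by computer. Our proof uses no computer calculation.
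\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge7$. Curves are nonsingular, projective and connected, and an affine equation stands for its nonsingular projective model. A curve over $k$ is {\it superspecial} if its Jacobian is a product of supersingular elliptic curves, or equivalently if the Cartier operator kills its regular differentials. It is {\it trigonal} if it is a cover of $\PP^1$ of degree $3$.

In \cite{KH}, Kudo and Harashita studied superspecial trigonal curves of genus $5$ by Gr\"obner basis computations. They showed that there is none in characteristic $7$, listed those defined over $\F_{11}$, and showed that none is defined over $\F_{13}$. Trigonality matters in the first statement, since superspecial curves of genus $5$ do exist in characteristic $7$ (see \cite[Theorem 1.2]{Ohashi}). Zhou \cite{Zhou} later bounded the $a$-number of trigonal curves of genus $5$ for $p=2,3$.

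For arbitrary genus $g$, Ekedahl \cite[Theorem 1.1]{Ekedahl} proved that a superspecial curve has $g\le p(p-1)/2$, and $g\le(p-1)/2$ if it is hyperelliptic. His method of counting $\F_{p^2}$-rational points gives $g\le p$ for trigonal curves. Elkin \cite[Corollary 1.3]{Elkin} obtained bounds for Kummer covers from the Cartier operator, namely $g\le2(p-1)$ in degree $3$. None of these results explains the non-existence for $(p,g)=(7,5)$.

In this paper we show that this non-existence is the first case of a gap which occurs in every characteristic. The main theorems are the following.

\begin{theo}\label{A}
Let $C$ be a superspecial trigonal curve of genus $g\ge5$ in characteristic $p\ge7$, with $(p,g)\ne(11,6),(13,7),(17,9)$. Then either
\[
g\le\frac{p-1}{2},
\]
or $p\equiv2\pmod3$, $g=p-1$ and $C$ is isomorphic to $y^3=x^p-x$.
\end{theo}

Familiar quotients of the Hermitian curve show that the bound is optimal.

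\begin{theo}\label{B}
Let $p\ge11$. The curve
\[
y^{p+1}=x^2(1-x)\quad(p\equiv1\bmod3),\qquad
y^3=x^2(x^{(p-1)/2}-1)\quad(p\equiv2\bmod3)
\]
is superspecial and trigonal of genus $(p-1)/2$. If $p\equiv2\pmod3$, then $y^3=x^p-x$ is superspecial of genus $p-1$.
\end{theo}

\begin{coro}\label{C}
For every $p\ge7$, there is no superspecial trigonal curve of genus $g$ with $(p+3)/2\le g\le p-2$ or $g\ge p$. The largest genus of a superspecial trigonal curve is $p-1$ if $p\equiv2\pmod3$, and is $(p-1)/2$ if $p\equiv1\pmod3$ and $p\ge19$.
\end{coro}

For $p=7$, Corollary \ref{C} contains \cite[Theorem A]{KH}. For $p=11$, the curve of genus $5$ in Theorem \ref{B} is the curve $xyz^3+x^5+y^5=0$ found in \cite{KH}. We have not been able to decide the three pairs excluded from Theorem \ref{A}; see Remark \ref{rem:left}. The enumerations over $\F_{11}$ and $\F_{13}$ in \cite{KH} lie in the range $g\le(p-1)/2$, and we do not reprove them.

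The proof of Theorem \ref{A} runs as follows. First, a superspecial curve with $g>(p-1)/2$ has a maximal model over $\F_{p^2}$. If $\Phi$ is its Frobenius, the class of $pP+\Phi(P)$ is independent of $P$, by Fuhrmann, Garcia and Torres \cite{FGT}. In a ramified fiber $2P+Q$ of the trigonal map we can trade $2P$ for $-Q$. This produces many special sections of one line bundle, of degree only $(p+7)/2$.

Second, suppose that all ramification is simple, which is the main case. A count of inflection points confines these sections to a bundle of rank two on $\PP^1$. On its symmetric square we construct an operator compatible with the Hermitian form of the maximal curve. This forces the curve to have an equation $\rho(y)=\lambda(x)$, and such a curve turns out to have at most $p+3$ branch points.

Third, covers with a total ramification point are treated by Weierstrass semigroups if they are not cyclic, and by a norm identity if they are cyclic.

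Section \ref{sec:2} collects the general facts and constructs the special sections. Section \ref{sec:3} reduces the simply branched case to the equation $\rho(y)=\lambda(x)$. The main theorems are proved in Section \ref{sec:4}.

\section{Trigonal curves of large genus}\label{sec:2}

Put $m=(p+1)/2$. From here on, except in Subsection \ref{sub:main}, $C$ is a superspecial trigonal curve of genus
\[
g\ge\max(5,m).
\]
We write $\sim$ for linear equivalence and $\doteq$ for equality up to a factor in $k^\times$.

\subsection{General facts}

By the proof of \cite[Theorem 1.1]{Ekedahl}, a superspecial curve has a model over $\F_{p^2}$ with $p^2+1\pm2gp$ rational points. As $p^2+1-2gp<0$, the model of $C$ is maximal, that is, the sign is $+$. Let $\Phi$ be its $\F_{p^2}$-Frobenius. By \cite[Corollary 1.2]{FGT}, there is a divisor $D$ of degree $p+1$ with
\begin{equation}\label{fund}
pP+\Phi P\sim D\qquad\text{for all }P\in C.
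\end{equation}

Since $g\ge5$, the curve $C$ is not hyperelliptic and its pencil of degree $3$ is unique (see \cite[Section 2.1]{KH}). So the trigonal map $\pi:C\to\PP^1$ can be defined over $\F_{p^2}$. Counting points gives $p^2+1+2gp\le3(p^2+1)$, so $g\le p$.

Let $b$ and $e$ be the numbers of branch points with fiber of the form $2P+Q$ ($P\ne Q$) and $3R$ respectively. We call the former {\it simple}. The Hurwitz formula reads
\[
b+2e=2g+4 .
\]
There are fewer than $p^2+1$ branch points, so we can choose an $\F_{p^2}$-rational coordinate $x$ on $\PP^1$ for which $\infty$ is not a branch point. Put $H=\pi^*\infty$ and $K=k(x)$.

For Kummer covers, results like the next lemma are in \cite{TT}.

\begin{lem}\label{lem:total}
If $e\ge3$, then $p\equiv2\pmod3$, every total ramification point is fixed by $\Phi$, and $D\sim\frac{p+1}{3}H$.
\end{lem}

\begin{proof}
Let $R\ne R'$ be totally ramified. Then $3(R-R')\sim0$, and $p(R-R')\sim\Phi R'-\Phi R$ by \eqref{fund}. Equivalent effective divisors of degree $2$ on $C$ are equal. If $p\equiv1\pmod3$, we get $R+\Phi R=R'+\Phi R'$, so $R'=\Phi R$. This cannot hold for two different points $R'$. Hence $p\equiv2\pmod3$. Then $R'+\Phi R=R+\Phi R'$, so $\Phi R=R$ and $D\sim(p+1)R$.
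\end{proof}

\subsection{The Hermitian form}

A bar denotes conjugation by the automorphism $a\mapsto a^p$ of $k$. Thus $P\mapsto\bar P$ is the relative Frobenius $F:C\to\bar C$, and $\Phi=F'\circ F$ for the relative Frobenius $F':\bar C\to C$. Let $t$ be the function on $\bar C$ conjugate to $x$, so that $t(\bar P)=x(P)^p$.

Let $\Gamma,\Gamma'\subset C\times\bar C$ be the graphs of $F$ and $F'$. The divisor $\Gamma+\Gamma'$ restricts to $pP+\Phi P$ on $C\times\{\bar P\}$, and to $p\,\overline{\Phi^{-1}P}+\bar P$ on $\{P\}\times\bar C$. By \eqref{fund} and the seesaw theorem, it is the divisor of an element
\[
G\in H^0(C,D)\otimes H^0(\bar C,\bar D).
\]
This is essentially the Hermitian form of Korchm\'aros and Torres \cite{KT}. Put $G_P=G(\,\cdot\,,\bar P)$, which is defined up to a scalar. Then
\begin{equation}\label{sym}
\dv G_P=pP+\Phi P,\qquad G(P,\,\cdot\,)\doteq\overline{G_{\Phi^{-1}P}} .
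\end{equation}
Let $V\subset H^0(C,D)$ be the span of all the $G_P$. By \eqref{sym}, $G\in V\otimes\bar V$.

\begin{lem}\label{lem:span}
The sections $G_P$ attached to any $p+2$ distinct points span $V$.
\end{lem}

\begin{proof}
If a linear form $\ell$ kills them, then $(\ell\otimes1)G\in H^0(\bar C,\bar D)$ has $p+2$ zeros. So it is zero, and $\ell$ kills $V$.
\end{proof}

\subsection{Sections attached to simple branch points}

For a simple branch point $\alpha$, write $\pi^*\alpha=2P_\alpha+Q_\alpha$ and $\alpha^+=\alpha^{p^2}$. Then $\alpha^+$ is a simple branch point, with $P_{\alpha^+}=\Phi P_\alpha$ and $Q_{\alpha^+}=\Phi Q_\alpha$. We call $\alpha$ {\it rational} if $\alpha^+=\alpha$. Put
\[
L=(m+1)H-D,\qquad s_\alpha=\frac{(x-\alpha)^m(x-\alpha^+)}{G_{P_\alpha}} .
\]
Then $\deg L=m+3$. Since $2m=p+1$, we see that $s_\alpha$ is a regular section of $L$, with
\begin{equation}\label{divs}
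\dv s_\alpha=mQ_\alpha+P_\alpha+P_{\alpha^+}+Q_{\alpha^+}.
\end{equation}

For a rational section $s$ of a line bundle on $C$, let $s^\#=\Nm(s)/s$, where $\Nm$ is the norm for $\pi$. The value of $s^\#$ at a point is the product of the values of $s$ at the other two points of the fiber. The map $s\mapsto s^\#$ is quadratic over $K$.

\begin{lem}\label{lem:s}
Suppose $b>0$.
\begin{enumerate}
\item[\rm(1)] We have $2L\sim D+2H=(m+3)H-L$. As sections of $D+2H$,
\[
s_\alpha^2\doteq(x-\alpha)(x-\alpha^+)\,G_{Q_\alpha},\qquad
s_\alpha^\#\doteq(x-\alpha)(x-\alpha^+)\,G_{P_\alpha}.
\]
\item[\rm(2)] The section $s_\alpha$ vanishes on the divisor $\pi^*\alpha$ if and only if $\alpha$ is rational.
\item[\rm(3)] If $\alpha\ne\beta$, then $s_\alpha/s_\beta\notin K$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow by comparing the divisors in \eqref{sym} and \eqref{divs}. The integer $\ord_{P_\alpha}-2\ord_{Q_\alpha}$ is zero on $K^\times$. It is $1-2m$ or $-2m$ on $s_\alpha$, and it is $0$ or $-1$ on $s_\beta$. This proves (3).
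\end{proof}

\section{Reduction}\label{sec:3}

In this section we assume that $e=0$ and that $(p,g)\ne(11,6),(13,7),(17,9)$. Then
\[
b=2g+4\ge2m+4=p+5 .
\]

\subsection{Reduction to rank two}

\begin{prop}\label{prop:rank2}
All global sections of $\pi_*L$ lie in a subbundle $U_0$ of rank $2$.
\end{prop}

\begin{proof}
Write $\pi_*L=\OO(l_1)\oplus\OO(l_2)\oplus\OO(l_3)$ with $l_1\ge l_2\ge l_3$. By Riemann--Roch, $l_1+l_2+l_3=m+1-g\le1$. If $l_3<0$, take for $U_0$ the sum of the first two summands. It remains to exclude the types $(0,0,0)$ and $(1,0,0)$.

In type $(0,0,0)$, no nonzero section of $L$ vanishes on a whole fiber of $\pi$. So $\alpha^+\ne\alpha$ for every branch point $\alpha$. Both $s_\alpha$ and $s_{\alpha^+}$ vanish on $P_{\alpha^+}+Q_{\alpha^+}$. Hence a nontrivial linear combination of them vanishes on $\pi^*\alpha^+$, and is therefore zero. This contradicts Lemma \ref{lem:s}\,(3).

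In type $(1,0,0)$ we have $g=m$ and $h^0(L)=4$. Since $g\ge5$, we have $p\ge11$, and so $\deg L<p$. The vanishing orders $j_0<\dots<j_3$ of $H^0(L)$ at a point are thus distinct modulo $p$. So the Wronskian of $H^0(L)$ is nonzero, and has order $\sum(j_i-i)$ at that point (cf.\ \cite{SV}). Its divisor has degree
\[
4(m+3)+6(2g-2)=16m .
\]
At each $Q_\alpha$ we have $j_3\ge m$. Hence $(2m+4)(m-3)\le16m$, so $m\le9$. Then $(p,g)$ is one of the three excluded pairs.
\end{proof}

\subsection{The operator $S$}

Let $\mathbf U$ be the generic fiber of $U_0$, and let $\mathbf W$ be the space of rational sections of $D$. These have dimensions $2$ and $3$ over $K$. Twisting by multiples of $H$ does not change spaces of rational sections. So, after fixing the isomorphisms in Lemma \ref{lem:s}\,(1), we may regard $s\mapsto s^2$ and $s\mapsto s^\#$ as quadratic maps $\mathbf U\to\mathbf W$.

Take a basis $\sigma,\sigma y$ of $\mathbf U$. Then $y$ generates $k(C)$ over $K$. Let $f(Y)=Y^3-e_1Y^2+e_2Y-e_3$ be its minimal polynomial. Multiplication identifies $\Sym^2\mathbf U$ with $\mathbf W$. Hence there is a unique $K$-linear map $S:\mathbf W\to\mathbf W$ with
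\[
S(s^2)=s^\#\qquad(s\in\mathbf U).
\]
Omit the factor $\sigma^2$ from the notation and put $\varphi=\sigma^\#/\sigma^2\in k(C)^\times$. Then
\begin{equation}\label{Sformula}
S(1)=\varphi,\qquad 2S(y)=\varphi\,(e_1-y),\qquad S(y^2)=\varphi\,(y^2-e_1y+e_2).
\end{equation}
In particular $S$ is bijective. The {\it discriminant pairing} on $\Sym^2\mathbf U$ is the symmetric bilinear form with $\langle s^2,s'^2\rangle=\det(s,s')^2$. A change of basis multiplies it by a scalar.

\begin{lem}\label{lem:S}
The operator $S$ is self-adjoint for the discriminant pairing, and $SV=V$. Moreover, every branch point is rational.
\end{lem}

\begin{proof}
For $c\in K$ we have $(y-c)^\#=f(c)/(c-y)$. Let $w$ be a polynomial of degree $\le2$ over $K$. Lagrange interpolation gives
\[
\Tr\bigl(w(y)(y-c)^\#/f'(y)\bigr)=w(c)=\langle w,(y-c)^2\rangle .
\]
By linearity, $\langle w,w'\rangle=\Tr\bigl(w\cdot Sw'/(\varphi f'(y))\bigr)$ for all $w,w'$. So $\langle Sw,w'\rangle$ is symmetric in $w$ and $w'$.

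Lemma \ref{lem:s}\,(1) gives
\begin{equation}\label{SG}
S\,G_{Q_\alpha}\doteq G_{P_\alpha}.
\end{equation}
The $G_{Q_\alpha}$ span $V$ by Lemma \ref{lem:span}, so $SV=V$.

Fix a branch point $\alpha$. There are at least $b-2\ge p+2$ branch points $\beta$ with $\alpha\notin\{\beta,\beta^+\}$. The corresponding sections $G_{Q_\beta}\doteq s_\beta^2/((x-\beta)(x-\beta^+))$ span $V$. They are regular at $\alpha$ as sections of $\Sym^2U_0$. Hence $G_{Q_\alpha}\doteq s_\alpha^2/((x-\alpha)(x-\alpha^+))$ is also regular at $\alpha$ as a section of $\Sym^2U_0$. So $s_\alpha$ vanishes in the fiber of $U_0$ at $\alpha$, and $\alpha$ is rational by Lemma \ref{lem:s}\,(2).
\end{proof}

We can now put $M=L-H$ and $r_\alpha=s_\alpha/(x-\alpha)\in H^0(C,M)$. Then $\deg M=m$ and
\begin{equation}\label{r}
\dv r_\alpha=mQ_\alpha,\qquad r_\alpha^2\doteq G_{Q_\alpha},\qquad \Nm r_\alpha\doteq(x-\alpha)^m .
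\end{equation}

\begin{lem}\label{lem:inter}
There is $\theta\in k^\times$ with $(S\otimes1)G=\theta\,(1\otimes\bar S)G$.
\end{lem}

\begin{proof}
Fix trivializations of the line bundles at the points over the branch points. For each branch point $\beta$ there is $c_\beta\ne0$ with $r^\#(Q_\beta)=c_\beta\,r(P_\beta)^2$ for all $r\in H^0(C,M)$. The $r_\alpha^2$ span $V$, so
\begin{equation}\label{Sev}
(Sw)(Q_\beta)=c_\beta\,w(P_\beta)\qquad(w\in V).
\end{equation}

Put $G'=(S\otimes1)G$ and $G''=(1\otimes\bar S)G$. By \eqref{Sev}, $G'(Q_\beta,\cdot)\doteq G(P_\beta,\cdot)$. By \eqref{sym} and the conjugate of \eqref{SG}, also $G''(Q_\beta,\cdot)\doteq G(P_\beta,\cdot)$. The same argument applies with the two variables exchanged. So there are nonzero constants $\theta_\beta$ and $\theta'_\alpha$ with
\[
G'(Q_\beta,\cdot)=\theta_\beta\,G''(Q_\beta,\cdot),\qquad
G'(\cdot,\bar Q_\alpha)=\theta'_\alpha\,G''(\cdot,\bar Q_\alpha).
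\]
Now $G'(Q_\beta,\bar Q_\alpha)\doteq G_{P_\alpha}(Q_\beta)\ne0$, because $\dv G_{P_\alpha}=(p+1)P_\alpha$. Hence $\theta_\beta=\theta'_\alpha$ for all $\alpha$ and $\beta$. Call this common value $\theta$. Then $G'-\theta G''$ vanishes on $b>\deg D$ curves $\{Q_\beta\}\times\bar C$, so it is zero.
\end{proof}

\subsection{Reduction to a fiber product}

Let $U\subset\pi_*M$ be the subsheaf generated by the $r_\alpha$. By Lemma \ref{lem:s}\,(3), its generic fiber is $\mathbf U$, and the $r_\alpha^2$ span $\mathbf W$ over $K$. By \eqref{r}, $V\subset H^0(\Sym^2U)$.

\begin{prop}\label{prop:bal}
The operator $S$ is an endomorphism of $\Sym^2U$, and $U\simeq\OO(u)^{\oplus2}$ for some $u\ge0$.
\end{prop}

\begin{proof}
Let $(\mathfrak o,\mathfrak m)$ be the local ring of a point of $\PP^1$. Two of the $r_\alpha$, say $r$ and $r'$, form a basis of the stalk of $U$. The $\mathfrak o$-module generated by $V$ has rank $3$ and contains $r^2$ and $r'^2$. So it equals
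\[
\mathfrak o\,r^2\oplus\mathfrak m^j\,rr'\oplus\mathfrak o\,r'^2
\]
for some $j\ge0$. This module is stable under $S$. Hence $S(r^2)$ and $S(r'^2)$ lie in the stalk of $\Sym^2U$, and the coefficient of $rr'$ in $S(rr')$ lies in $\mathfrak o$. With the pairing attached to the basis $r,r'$, the coefficient of $r^2$ in $S(rr')$ is
\[
\langle S(rr'),r'^2\rangle=\langle rr',S(r'^2)\rangle\in\mathfrak o .
\]
The same holds for the coefficient of $r'^2$. This proves the first assertion.

As $U$ is globally generated, $U=\OO(u_1)\oplus\OO(u_2)$ with $u_1\ge u_2\ge0$. Suppose $u_1>u_2$. Then $S$ preserves the summand $\OO(2u_1)$ of $\Sym^2U$. So the section $\sigma\in H^0(C,M-u_1H)$ generating $\OO(u_1)$ satisfies $\sigma^\#\doteq\sigma^2$. This gives $3\dv\sigma=\pi^*\pi_*\dv\sigma$. Every fiber of $\pi$ contains an unramified point, so $\dv\sigma$ is a sum of fibers. Hence $M\sim(m/3)H$.

Now $r_\alpha$ defines a function outside $K$ with poles bounded by $(m/3)H$. The discriminant of its minimal polynomial is a nonzero polynomial in $x$ of degree at most $2m$. It vanishes at all $b>2m$ branch points, a contradiction.
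\end{proof}

Let $\sigma_1,\sigma_2\in H^0(C,M-uH)$ be a basis of $U(-u)$, and from now on take $y=\sigma_2/\sigma_1$. The $r_\alpha$ have no common zero, so neither do $\sigma_1$ and $\sigma_2$. Thus $y:C\to\PP^1$ has degree
\begin{equation}\label{d}
d=m-3u .
\end{equation}
In the basis $1,y,y^2$ the matrix of $S$ is constant. We may therefore view $S$ as an automorphism of the space of binary quadratic forms over $k$.

\begin{prop}\label{prop:fiber}
There are a Klein four-group $\mathcal G\subset\mathrm{PGL}_2(k)$ and a $\mathcal G$-orbit $\{\eta_1,\dots,\eta_4\}\subset\PP^1$ with the following properties.
\begin{enumerate}
\item[\rm(1)] The sets $\Lambda_j=\{\alpha: y(Q_\alpha)=\eta_j\}$ cover the branch locus of $\pi$, and $\#\Lambda_j\le d$.
\item[\rm(2)] The operator $S$ has three distinct eigenvalues. Its eigenvectors $q_1,q_2,q_3$ are orthogonal for the discriminant pairing. The lifts to $\mathrm{SL}_2(k)$ of the elements of $\mathcal G$ multiply each $q_i$ by $\pm1$.
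\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{Sformula},
\[
e_1=y+\frac{2S(y)}{S(1)},\qquad e_2=\frac{S(y^2)+2yS(y)}{S(1)},\qquad e_3=\frac{yS(y^2)}{S(1)} .
\]
The right-hand sides are rational functions of $y$ over $k$ of degree at most $3$, and some $e_i$ is nonconstant. We obtain a relation $\rho(y)=\lambda(x)$ between nonconstant rational functions, with $\deg\rho\le3$. Since $[K(y):K]=3$, we have $\deg\rho=3$, and then $\deg\lambda=d$. The conjugates of $y$ over $K$ are the solutions of $\rho(Y)=\lambda(x)$. So $y$ maps each divisor $\pi^*a$ onto the divisor $\rho^*\lambda(a)$.

The section $r_\alpha$ is a combination of $\sigma_1$ and $\sigma_2$ with coefficients in $k[x]$. It vanishes at $Q_\alpha$ and not at $P_\alpha$, so $y(P_\alpha)\ne y(Q_\alpha)$. Thus $\lambda(\alpha)$ is a simple branch point of $\rho$, and $y(Q_\alpha)$ is the unramified point above it. Since $b>2d$, the map $\rho$ has at least three simple branch points. By the Hurwitz formula it has exactly four, and no other branch points. Let $\eta_1,\dots,\eta_4$ be the unramified points above them. Each $\Lambda_j$ lies in a fiber of $\lambda$, so $\#\Lambda_j\le d$.

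The Galois closure $E$ of $\rho$ has group $S_3$ and genus $1$. The elements of order $3$ have no fixed points, so they are the translations by $\pm T$ for a point $T$ of order $3$. For a suitable origin, the $y$-line is $E/\{\pm1\}$. The fibers of $\rho$ are the images of the triples $\{z,z+T,z-T\}$, and the $\eta_j$ are the images of the points of $E[2]$. The translations by $E[2]$ induce a Klein four-group $\mathcal G$ on the $y$-line. It permutes the fibers of $\rho$, and it permutes the $\eta_j$ simply transitively.

(2) Let $Y+Y'+Y''$ be a fiber of $\rho$. By the definition of $S$, the linear form $w\mapsto(Sw)(Y)$ is a nonzero multiple of the linear form which sends $s^2$ to $s(Y')s(Y'')$. This property determines $S$ up to a scalar, because a projective transformation of the plane fixing a smooth conic pointwise is the identity.

Let $\gamma\in\mathcal G$ act on quadratic forms through a lift to $\mathrm{SL}_2(k)$. Then $\gamma^{-1}S\gamma$ has the same property, so $\gamma^{-1}S\gamma=cS$ for a constant $c$. Taking determinants gives $c^3=1$, and $\gamma^2=1$ gives $c^2=1$. So $S$ commutes with $\mathcal G$.

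The space of quadratic forms is the sum of the three nontrivial characters of $\mathcal G$, and the discriminant pairing is $\mathcal G$-invariant. So $\mathcal G$ has an orthogonal eigenbasis $q_1,q_2,q_3$, and the $q_i$ are eigenvectors of $S$.

Suppose that, say, $q_1$ and $q_2$ have the same eigenvalue. Choose a nonzero combination $w$ of them with $w(\eta_1)=0$. Then $(Sw)(\eta_1)=0$, so $w$ vanishes at the ramification point of $\rho$ in the fiber through $\eta_1$. On the other hand, some $\gamma\in\mathcal G$ acts by $-1$ on both $q_1$ and $q_2$. So the two zeros of $w$ are $\eta_1$ and $\gamma\eta_1$, which are unramified. This is a contradiction.
\end{proof}

\section{Main results}\label{sec:4}

We first deduce the main theorems from three propositions, one for each type of ramification. These are proved in Subsections \ref{sub:simple}--\ref{sub:cyclic}.

\subsection{Proofs of the main theorems}\label{sub:main}

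\begin{proof}[Proof of Theorem \ref{A}]
Suppose $g>(p-1)/2$, so that Section \ref{sec:2} applies. There are three cases.
\begin{enumerate}
\item Simply branched case: $e=0$. This is excluded by Proposition \ref{prop:simple}.
\item Mixed case: $e>0$ and $b>0$. This is excluded by Proposition \ref{prop:mixed}.
\item Cyclic case: $b=0$. By Proposition \ref{prop:cyclic}, $p\equiv2\pmod3$ and $C$ is $y^3=x^p-x$. This curve has $e=p+1$, so $g=p-1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The Hermitian curve is superspecial \cite{Ekedahl}. Over $k$ it has the two models $X^{p+1}+Y^{p+1}=1$ and $Y^{p+1}=X^p-X$. Pull-back of differentials by a separable map is injective and commutes with the Cartier operator. So every separable quotient of the Hermitian curve is superspecial.

For $p\equiv1\pmod3$, use the first model and put $(x,y)=(X^{p+1},X^2Y)$. The quotient is $y^{p+1}=x^2(1-x)$, on which $y$ has degree $3$. There are $2$, $1$, $1$ points above $x=0,1,\infty$, so $2g-2=p-3$.

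For $p\equiv2\pmod3$, use the second model and put $(x,y)=(X^2,XY^{(p+1)/3})$ or $(x,y)=(X,Y^{(p+1)/3})$. We obtain the two cyclic triple covers in the statement. They have $(p+3)/2$ and $p+1$ branch points, so their genera are $(p-1)/2$ and $p-1$.
\end{proof}

Corollary \ref{C} follows, since the three excluded pairs all have $g=(p+1)/2$.

\begin{rem}\label{rem:left}
The exclusion of these pairs is used only in the last line of the proof of Proposition \ref{prop:rank2}. So a superspecial trigonal curve with $(p,g)=(11,6)$, $(13,7)$ or $(17,9)$, if one exists, is simply branched and has $\pi_*L\simeq\OO(1)\oplus\OO\oplus\OO$.
\end{rem}

\subsection{Simply branched case}\label{sub:simple}

We return to the notation and assumptions of Section \ref{sec:2}.

\begin{prop}\label{prop:simple}
If $(p,g)\ne(11,6),(13,7),(17,9)$, then $e>0$.
\end{prop}

\begin{proof}
Suppose $e=0$, so that Section \ref{sec:3} applies. Since $V\subset H^0(\Sym^2U)$, we can write uniquely
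\[
G=\sum_{i,l}A_{il}(x,t)\,q_i(y)\,\bar q_l(\bar y),
\]
where the $A_{il}$ are polynomials of degree at most $2u$ in each variable. Let $\varepsilon_i$ be the eigenvalue of $q_i$. By Lemma \ref{lem:inter}, $A_{il}=0$ unless $\varepsilon_i=\theta\varepsilon_l^p$. The $\varepsilon_i$ are distinct, so for each $l$ at most one index $i=i(l)$ occurs. Thus $G$ is the restriction of a polynomial
\[
\widetilde G(x,Y;t,Z)=\sum_l A_l(x,t)\,q_{i(l)}(Y)\,\bar q_l(Z)
\]
in four independent variables. After a change of the basis $\sigma_1,\sigma_2$, we may assume that the $\eta_j$ are finite. By \eqref{sym} and \eqref{r},
\begin{equation}\label{square}
\widetilde G(\alpha,\eta_j;t,Z)\doteq\bar r_\alpha(t,Z)^2\qquad(\alpha\in\Lambda_j).
\end{equation}
Here $\bar r_\alpha$ is written as a polynomial which is linear in $Z$. Its two coefficients in $k[t]$ are coprime, because $r_\alpha$ vanishes on no whole fiber.

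Since the $\bar q_l$ are orthogonal, the discriminant of $\widetilde G$ with respect to $Z$ has the form $\sum_l c_lA_l^2\,q_{i(l)}(Y)^2$ with $c_l\in k$. By Proposition \ref{prop:fiber}\,(2), its values at $Y=\eta_1,\dots,\eta_4$ agree up to nonzero constant factors. Let $\Omega(x,t)$ be one of them. By \eqref{square}, $\Omega(\alpha,t)=0$ for all $b$ branch points $\alpha$. But $\deg_x\Omega\le4u<2m<b$, so $\Omega=0$.

Fix $j$. By Gauss's lemma,
\[
\widetilde G(x,\eta_j;t,Z)=c(x,t)\,\Theta(x,t,Z)^2
\]
for polynomials $c$ and $\Theta$, with $\Theta$ linear in $Z$ and $\deg_x\Theta\le u$. Let $\alpha\in\Lambda_j$. The right-hand side of \eqref{square} has no nonconstant factor in $k[t]$. Hence $c(\alpha,t)$ is constant and $\Theta(\alpha,t,Z)\doteq\bar r_\alpha(t,Z)$.

Take the norm of $\Theta(x,t,\bar y)\,\bar\sigma_1$ from $\bar C$ to the $t$-line, treating $x$ as a parameter. We get a polynomial $N(x)$ of degree at most $3u$ with coefficients in $k(t)$. By \eqref{r},
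\[
N(\alpha)\doteq(t-\alpha^p)^m\qquad(\alpha\in\Lambda_j).
\]
These powers are linearly independent over $k$, because $\#\Lambda_j\le m<p$. They lie in the $k$-span of the coefficients of $N$, so $\#\Lambda_j\le3u+1$. We also have $\#\Lambda_j\le d=m-3u$. Adding the two bounds gives $2\,\#\Lambda_j\le m+1$. Hence $b\le2m+2$, which contradicts $b\ge2m+4$.
\end{proof}

\subsection{Mixed case}\label{sub:mixed}

\begin{prop}\label{prop:mixed}
Either $b=0$ or $e=0$.
\end{prop}

\begin{proof}
Suppose that $b>0$ and that $R$ is totally ramified. Then $\Phi R$ is totally ramified too. Choose a coordinate $\xi$ on $\PP^1$ over $k$ with $\xi(R)=\infty$, and with $\xi(\Phi R)=0$ if $\Phi R\ne R$. Let $\mathcal A$ be the ring of functions regular outside $R$. We have $L\sim(m+4)R-\Phi R$. So for each simple branch point $\alpha$, \eqref{divs} gives a function $w_\alpha\in\mathcal A\smallsetminus k[\xi]$ with
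\[
\dv w_\alpha=mQ_\alpha+P_\alpha+P_{\alpha^+}+Q_{\alpha^+}+\Phi R-(m+4)R .
\]

Let $\nu$ be the least pole order in $\mathcal A$ that is prime to $3$, and let $z\in\mathcal A$ have pole order $\nu$. Every element of $\mathcal A\smallsetminus k[\xi]$ has pole order at least $\nu$, so $\nu\le m+4$. The pole orders in $k[\xi,z]$ form the semigroup generated by $3$ and $\nu$, which has $\nu-1$ gaps. Hence
\[
\delta:=\dim_k\mathcal A/k[\xi,z]=\nu-1-g\le\nu-1-m .
\]

Let $\nu'$ be the least pole order congruent to $-\nu$ modulo $3$. Counting gaps gives $\nu+\nu'=3g+3$. This exceeds $2m+8$, because $g\ge\max(5,m)$ and $m\ne5$. So $\nu'>m+4$, and therefore $w_\alpha\in k[\xi]+k[\xi]z$.

If $\alpha$ is not rational, then $w_\alpha$ vanishes at $P_\alpha$ and $Q_\alpha$ but not on $\pi^*\alpha$. So its coefficient of $z$ does not vanish at $\alpha$, and $z(P_\alpha)=z(Q_\alpha)$. The linear forms $w\mapsto w(P_\alpha)-w(Q_\alpha)$ on $\mathcal A$ are independent. We conclude that at most $\delta$ simple branch points are not rational.

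Suppose that no simple branch point is rational. Then $b\le\delta\le3$. As $b$ is even, $b=2$ and $e=g+1$. By Lemma \ref{lem:total}, $3\mid m$ and $\Phi R=R$. So $w_\alpha$ has pole order $m+3$, which is divisible by $3$. This gives $\nu\le m+2$ and $\delta\le1<b$, a contradiction.

Thus some $\alpha$ is rational. Write $\xi_\alpha=\xi(P_\alpha)$. The function $z_\alpha=w_\alpha/(\xi-\xi_\alpha)\in\mathcal A\smallsetminus k[\xi]$ has divisor
\[
mQ_\alpha+\Phi R-(m+1)R .
\]
Since $\nu\ge g+1\ge m+1$, we must have $\Phi R\ne R$, $\nu=m+1$, $g=m$ and $\delta=0$. Hence all simple branch points are rational. By Lemma \ref{lem:total}, $e=2$, so $b=2m$.

Let $\alpha$ and $\beta$ be simple branch points. After rescaling, $z_\alpha-z_\beta$ has pole order less than $\nu$, so it lies in $k[\xi]$. It vanishes at $\Phi R$, hence to order at least $3$ there. So $z_\alpha/z_\beta$ takes the value $1$ at both $R$ and $\Phi R$. Its norm is a constant multiple of $\bigl((\xi-\xi_\alpha)/(\xi-\xi_\beta)\bigr)^m$, and takes the value $1$ at $\xi=\infty$ and at $\xi=0$. Therefore $\xi_\alpha^m=\xi_\beta^m$. This is impossible for $2m$ distinct values $\xi_\alpha$.
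\end{proof}

\subsection{Cyclic case}\label{sub:cyclic}

A characterization of the curves $y^r=x^p+x$ among maximal curves, under a hypothesis on $h^0(D)$, is given in \cite[Theorem 2.3]{FGT}. Here we need only the lower bound on the genus.

\begin{prop}\label{prop:cyclic}
If $b=0$, then $p\equiv2\pmod3$ and $C$ is isomorphic to $y^3=x^p-x$.
\end{prop}

\begin{proof}
The monodromy group of $\pi$ is generated by $3$-cycles, so $\pi$ is cyclic. It has $g+2$ branch points. By Lemma \ref{lem:total}, they are $\F_{p^2}$-rational, $p\equiv2\pmod3$, and we may take $D=nH$ with $n=(p+1)/3$. Change the coordinate $x$ over $\F_{p^2}$ so that three branch points lie in $\PP^1(\F_p)$. Since $\infty$ may now be a branch point, we read polynomials as binary forms. In particular, $x^p-x$ is the form of degree $p+1$ which vanishes on $\PP^1(\F_p)$.

There are coprime squarefree forms $f_1,f_2$, of degrees $d_1,d_2$ with $d_1+d_2=g+2$, such that
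\[
\pi_*\OO_C=\OO\oplus\OO(-a_1)y_1\oplus\OO(-a_2)y_2,\qquad
y_1^3=f_1f_2^2,\quad y_2^3=f_1^2f_2,\quad y_1y_2=f_1f_2 .
\]
Here $3a_1=d_1+2d_2$ and $3a_2=2d_1+d_2$. Put $\kappa_i=n-a_i$.

\medskip
\noindent{\bf The shape of $G$.} Let $\tau$ generate the Galois group. It is defined over $\F_{p^2}$, since it is determined by the cube root of unity by which it acts on the tangent line at a rational ramification point. So $(\tau,\bar\tau)$ preserves $\Gamma+\Gamma'$ and multiplies $G$ by a constant. This constant is $1$, because $G$ does not vanish at the fixed points $(R,\bar R')$ given by distinct ramification points $R,R'$. As $p\equiv-1\pmod3$, it follows that
\[
G=A(x,t)+B_1(x,t)\,y_1\bar y_1+B_2(x,t)\,y_2\bar y_2 .
\]
Here $A$ has bidegree $(n,n)$ and $B_i$ has bidegree $(\kappa_i,\kappa_i)$, with $B_i=0$ if $\kappa_i<0$.

By \eqref{sym}, $A(\alpha,t)\doteq(t-\alpha^p)^n$ for each of the $g+2\ge n+3$ branch points $\alpha$. Since $n<p$, these powers span the forms of degree $n$. Hence $x\mapsto A(x,\cdot)$ parametrizes a rational normal curve in $\PP^n$. It shares $n+3$ points with the rational normal curve of $n$-th powers. A rational normal curve is determined by any $n+3$ of its points \cite[Theorem 1.18]{Harris}, so the two curves coincide.

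Thus $A(x,\cdot)$ is proportional to $(t-\gamma(x))^n$ for some $\gamma\in\mathrm{PGL}_2(k)$, and $\gamma(\alpha)=\alpha^p$ at all branch points. As $\gamma$ fixes three points, it is the identity. So all branch points lie in $\PP^1(\F_p)$. We may assume that $A=(x-t)^n$ and that $f_1,f_2$ are defined over $\F_p$. Write $x^p-x=f_1f_2h$.

\medskip
\noindent{\bf The norm identity.} Put $\phi_i=f_i(x)f_i(t)$. The norm of $G$ in the first variable is
\[
A^3+\phi_1\phi_2^2B_1^3+\phi_1^2\phi_2B_2^3-3\phi_1\phi_2AB_1B_2 .
\]
It has bidegree $(p+1,p+1)$ and vanishes on $t=x^p$ and on $x=t^p$. So it is a constant multiple of
\[
(x^p-t)(x-t^p)=(x-t)^{p+1}-(x^p-x)(t^p-t).
\]
Setting $x$ equal to a branch point shows that the constant is $1$. Therefore
\begin{equation}\label{norm}
\phi_2B_1^3+\phi_1B_2^3-3(x-t)^nB_1B_2=-h(x)h(t).
\end{equation}
The form $h$ is squarefree and prime to $f_1f_2$. So if $B_2=0$, then \eqref{norm} forces $f_2$, $B_1$ and $h$ to be constant, and $C$ is $y^3=x^p-x$. The same holds if $B_1=0$.

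\medskip
\noindent{\bf The case $B_1B_2\ne0$ does not occur.} In this case $\kappa_1,\kappa_2\ge0$, so $g+2=a_1+a_2\le2n$. Thus $h$ has at least $n\ge4$ roots. Move one of them to $\infty$ by an element of $\mathrm{PGL}_2(\F_p)$, and return to ordinary polynomials. Then $\deg(hf_1)=p-d_2$.

Put $j=\kappa_2+1\le n$, and let $z$ be a cube root of $h/f_1$. By induction on the order of the derivative,
\[
\frac{d^jz}{dx^j}=\frac{z\,w(x)}{(hf_1)^j},\qquad w\in k[x],\quad\deg w\le j(p-d_2-1).
\]
The polynomial $w$ does not depend on the choice of cube root. We have $1/3=n$ in $\F_p$. So at a root of $h$, the value of $w$ is a nonzero multiple of $n(n-1)\cdots(n-j+1)\ne0$. In particular $w\ne0$.

Let $\beta$ be a root of $f_2$. Setting $t=\beta$ in \eqref{norm} gives
\[
h(x)/f_1(x)\equiv-\frac{f_1(\beta)}{h(\beta)}\,B_2(x,\beta)^3\pmod{(x-\beta)^n}.
\]
So the expansion of $z$ at $\beta$ agrees modulo $(x-\beta)^n$ with a polynomial of degree less than $j$. Hence $w$ vanishes at $\beta$ to order at least $n-j$. Summing over $\beta$, we get
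\[
d_2(n-j)\le j(p-d_2-1).
\]
This says $d_2n\le j(p-1)<3nj$, so $d_2<3j=3\kappa_2+3$. On the other hand,
\[
d_2-3\kappa_2=2(d_1+d_2)-3n=2g+3-p\ge4 .
\]
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ekedahl} T.~Ekedahl, {\it On supersingular curves and abelian varieties}, Math. Scand. {\bf 60} (1987), 151--178.

\bibitem{Elkin} A.~Elkin, {\it The rank of the Cartier operator on cyclic covers of the projective line}, J. Algebra {\bf 327} (2011), 1--12.

\bibitem{FGT} R.~Fuhrmann, A.~Garcia and F.~Torres, {\it On maximal curves}, J. Number Theory {\bf 67} (1997), 29--51.

\bibitem{Harris} J.~Harris, {\it Algebraic Geometry: A First Course}, Graduate Texts in Mathematics {\bf 133}, Springer, 1992.

\bibitem{KT} G.~Korchm\'aros and F.~Torres, {\it Embedding of a maximal curve in a Hermitian variety}, Compositio Math. {\bf 128} (2001), 95--113.

\bibitem{KH} M.~Kudo and S.~Harashita, {\it Superspecial trigonal curves of genus $5$}, arXiv:1804.11277.

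\bibitem{Ohashi} R.~Ohashi, {\it Generalized Howe curves of genus $4$, $5$, and $6$ with completely decomposable Jacobians}, arXiv:2604.18074.

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. {\bf 52} (1986), 1--19.

\bibitem{TT} S.~Tafazolian and F.~Torres, {\it On the curve $y^n=x^m+x$ over finite fields}, J. Number Theory {\bf 145} (2014), 51--66.

\bibitem{Zhou} Z.~Zhou, {\it On the existence of curves with prescribed $a$-number}, arXiv:1901.08375.

\end{thebibliography}

\end{document}
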